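\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\nb}{\overline{\Gamma}}
\newcommand{\J}{\mathcal J}
\title{The largest minimal $k$-extendable bipartite graphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
X.~He recently proved that a minimal $k$-extendable bipartite graph of order $n\ge 6k$ has at most $(2k+1)(n-2k)/2$ edges. We determine the maximum number of edges, and all extremal graphs, for every $k$ and every $n$. For $n\le 6k$ the maximum is $\lfloor (n+2k+2)^2/16\rfloor$, and for $n>6k$ the extremal graph is unique. The main tool is a Mantel-type inequality: a minimal $k$-extendable bipartite graph with maximum degree $\Delta$ has at most $\Delta(n/2+k+1-\Delta)$ edges. The same argument gives the maximum size of minimally strongly $k$-connected digraphs of small order. We also show that a natural refinement of He's bound, true for $k=1$, fails for every $k\ge6$.
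\end{abstract}

\section{Introduction}

Graphs are finite and simple. A connected graph of order at least $2k+2$ is \emph{$k$-extendable} if it has a matching of size $k$ and every such matching extends to a perfect matching. An edge $e$ of a $k$-extendable graph $G$ is \emph{critical} if $G-e$ is not $k$-extendable, and $G$ is \emph{minimal} if all its edges are critical. Throughout, $G$ is bipartite with classes $A,B$, has $n$ vertices and $m$ edges, and
\[
N=|A|=|B|=n/2,\qquad r=N-k\ge1 .
\]

\subsection*{Previous results}
A minimal $k$-extendable bipartite graph with $n\ge6k$ satisfies
\begin{equation}\label{eq:He}
m\le(2k+1)(N-k).
\end{equation}
This is due to Lov\'asz and Plummer \cite{LP} for $k=1$, to Fabres, Kothari and Carvalho \cite{FKC} for $k=2$, and to He \cite{He} for $k\ge3$. It confirms a conjecture of Mallik, Diwan and Kothari \cite{MDK}, who constructed graphs attaining the bound. The extremal graphs were known for $k=1$ \cite{MDK} and $k=2$ \cite{FKC}. For $k\ge3$ and $n<6k$, He constructed graphs $H_{k,n}$ that violate \eqref{eq:He}. That paper determines neither the maximum for $n<6k$ nor the extremal graphs for $n\ge6k$. We settle both questions.

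\subsection*{New results}
For $0\le t\le\min\{k,r\}$, let $\J_t$ be the family of graphs constructed as follows.
\begin{enumerate}
\item Take a $(k-t+1)$-regular $(k-t)$-extendable bipartite graph, the \emph{core}, with classes $A_0,B_0$ of size $N-t$. If $t=k$, the core is a perfect matching.
\item Add sets $X,Y$ of $t$ vertices each. Join $X$ completely to $B_0$, and $Y$ completely to $A_0$.
\item Add a matching of size $\max\{0,2t-r\}$ between $X$ and $Y$.
\end{enumerate}
For $n\ge6k$, the family $\J_k$ consists of a single graph $G_{k,n}$, the example from \cite{MDK}. He's graph $H_{k,n}$ belongs to $\J_{\lfloor r/2\rfloor}$.

\begin{thm}\label{thm:main}
Let $k\ge1$ and let $n=2N\ge2k+2$. The maximum number of edges of a minimal $k$-extendable bipartite graph of order $n$ is
\[
\begin{cases}
\lfloor (N+k+1)^2/4\rfloor & \text{if } n\le6k,\\
(2k+1)(N-k) & \text{if } n\ge6k.
\end{cases}
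\]
If $n\le6k$, the extremal graphs are exactly the members of the families $\J_t$ with $0\le t\le k$ and $|2t-r|\le2$. If $n>6k$, then $G_{k,n}$ is the only extremal graph.
\end{thm}

For $k\ge3$, the upper bound for $n<6k$ and the description of the extremal graphs are new. For $k=2$ the theorem returns the graphs $B_{10},Q_{10}^+$ (order $10$) and $B_{12},Q_{12}$ (order $12$) of \cite{FKC}. The proof does not assume He's theorem. It rests on the following inequality, which has no restriction on the order.

\begin{thm}\label{thm:delta}
A minimal $k$-extendable bipartite graph with maximum degree $\Delta$ satisfies
\[
m\le\Delta(N+k+1-\Delta).
\]
\end{thm}

The proof also applies to digraphs (without loops or parallel arcs). Improving a theorem of Mader \cite{M85}, Yu, Gutin, Lai and Zhang \cite{YGLZ} showed for $k\ge2$ that a minimally strongly $k$-connected digraph of order $N\ge3k-1$ has at most $2k(N-k)$ arcs. The next theorem gives the maximum for all remaining orders. It is the directed analogue of Cai's bound $\lfloor(N+k)^2/8\rfloor$ for minimally $k$-connected graphs \cite{Cai}.

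\begin{thm}\label{thm:di}
A minimally strongly $k$-connected digraph of order $N$ has at most $\lfloor(N+k)^2/4\rfloor$ arcs. The bound is attained whenever $k+1\le N\le3k+1$.
\end{thm}

Finally, let $L$ be the set of vertices of degree $k+1$, and consider the inequalities
\begin{equation}\label{eq:conj}
m\le n-2k+\frac{2k-1}{2}|L|\qquad\text{and}\qquad |L|\ge\frac n2+2 .
\end{equation}
The first is tight for $G_{k,n}$ and refines \eqref{eq:He} when $|L|\le n-2k$. For $k=1$, both follow from the work of Lov\'asz and Plummer; see \cite{MDK}.\footnote{As we recall it, \cite[Section 8]{MDK} conjectures both inequalities for all $k$, alongside the size conjecture. We have not rechecked that wording, and nothing below depends on the attribution.} For general $k$, Lou \cite{Lou} proved $|L|\ge(kn+2)/(2k+1)$. For $k=2$, Zhang, Feng and Zhou \cite{ZFZ} proved $|L|\ge n/2+1$.

\begin{thm}\label{thm:ce}
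For all $k\ge6$ and $g\ge1$ there is a minimal $k$-extendable bipartite graph with all degrees in $\{k+1,k+2\}$ such that
\[
n=g(4k^2+6k+14)\qquad\text{and}\qquad |L|=\frac n2-g(k-7).
\]
In particular, both inequalities in \eqref{eq:conj} fail for every $k\ge6$.
\end{thm}

Together with Lou's bound, this shows that the infimum of $|L|/n$ is $\frac12-\frac1{4k}+O(k^{-2})$. We do not decide \eqref{eq:conj} for $2\le k\le5$.

\subsection*{Results used without proof}
Write $\Gamma(X)$ for the set of neighbours of $X$. We use three published results.
\begin{itemize}
\item (Plummer \cite{Pl}.) A connected bipartite graph with $|A|=|B|\ge k+1$ is $k$-extendable if and only if every nonempty $X\subseteq A$ has $\Gamma(X)=B$ or $|\Gamma(X)|\ge|X|+k$.
\item (Lou \cite{Lou}.) In a minimal $k$-extendable bipartite graph, the vertices of degree at least $k+2$ induce a forest.
\item (\cite{LP,MDK}.) A minimal $1$-extendable bipartite graph with $n\ge6$ has $m\le3(N-1)$, with equality only for $G_{1,n}$. This is Theorem \ref{thm:main} for $k=1$ and $n\ge 6$.
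\end{itemize}

\section{Rectangles and witnesses}

A \emph{rectangle} is a pair $(X,Y)$ of nonempty sets $X\subseteq A$, $Y\subseteq B$. Its \emph{size} is $|X|+|Y|$, and its edges are the edges between $X$ and $Y$. It is \emph{empty} if it has no edge.

\begin{lem}\label{lem:rect}
$G$ is $k$-extendable if and only if every empty rectangle has size at most $r$. In that case $G$ has minimum degree at least $k+1$, and a rectangle of size $s$ has at least $s-r$ edges.
\end{lem}
\begin{proof}
The condition on empty rectangles restates Plummer's condition, so for the equivalence we need only check that it forces connectivity. It implies that a vertex has at most $r-1$ non-neighbours in the opposite class, so all degrees are at least $k+1$. If $G$ were the disjoint union of graphs with classes $A_1,B_1$ and $A_2,B_2$, then $(A_1,B_2)$ and $(A_2,B_1)$ would be empty rectangles of total size $2N>2r$.

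The last assertion is clear for empty rectangles, and for a rectangle of size $2$ with an edge. In any other rectangle, choose an edge, delete its end from a side with at least two vertices, and use induction on the size.
\end{proof}

A \emph{witness} of an edge $e$ is a rectangle of size $r+1$ whose only edge is $e$. By Lemma \ref{lem:rect}, an edge of a $k$-extendable graph is critical if and only if it has a witness. Witnesses are the ``key sets'' of \cite{Lou} and the ``end sets'' of \cite{He}. Every edge with an end of degree $k+1$ is critical.

Let $G$ be $k$-extendable and put $R=r-1=N-k-1$. For a vertex $w$, let $\nb(w)$ be its set of non-neighbours in the opposite class. The \emph{excess} of $w$ is
\[
\xi(w)=d(w)-(k+1)=R-|\nb(w)|\ge0 .
\]
Write $\xi(S)=\sum_{w\in S}\xi(w)$, and set
\[
x=\xi(A)=\xi(B)=m-(k+1)N,\qquad D=\max_w\xi(w).
\]
A vertex is \emph{low} if its excess is $0$ and \emph{high} otherwise. It is \emph{top} if its excess is $D$. All statements below also hold with $A$ and $B$ interchanged.

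\begin{lem}\label{lem:side}
Let $(X,Y)$ be a witness of $uv$, with $v\in Y$ and $|Y|=\ell+1$. Then $\xi(v)\le\ell$, and $\xi(y)\le\ell-1$ for $y\in Y-v$. Hence $\xi(Y)\le\ell^2$, with equality if and only if $\nb(v)=X-u$ and $\nb(y)=X$ for all $y\in Y-v$.
\end{lem}
\begin{proof}
We have $|X|=R+1-\ell$, $\nb(v)\supseteq X-u$, and $\nb(y)\supseteq X$ for $y\in Y-v$.
\end{proof}

Let $F$ be the graph formed by the high vertices and the critical edges between them. Fix a witness for each edge $ww'$ of $F$. Let $W(w,w')$ be its side containing $w'$, and put $\ell(w,w')=|W(w,w')|-1$. Then
\begin{equation}\label{eq:ell}
\ell(w,w')\ge\xi(w')\ge1,\qquad \ell(w,w')+\ell(w',w)=R,\qquad W(w,w')-w'\subseteq\nb(w).
\end{equation}
The next lemma is \cite[Lemma 3.2]{He}; a version for digraphs is due to Mader \cite{M02}. We include a proof because we do not assume that $G$ is minimal.

\begin{lem}\label{lem:disj}
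For a high vertex $u$, the sets $W(u,v)$ with $uv\in E(F)$ are pairwise disjoint.
\end{lem}
\begin{proof}
Let $u\in A$, and let $(X_1,Y_1)$, $(X_2,Y_2)$ be witnesses of distinct edges $uv_1$, $uv_2$. Then $v_1\notin Y_2$ and $v_2\notin Y_1$. Suppose that $Y_1\cap Y_2\ne\emptyset$. The rectangle $(X_1\cup X_2,Y_1\cap Y_2)$ is empty, so it has size at most $r$. Hence $(X_1\cap X_2,Y_1\cup Y_2)$ has size at least $r+2$, and its only edges are $uv_1$ and $uv_2$. If $X_1\cap X_2\ne\{u\}$, deleting $u$ leaves an empty rectangle of size at least $r+1$. If $X_1\cap X_2=\{u\}$, then $|\nb(u)|\ge r-1$, so $u$ is low. Both are contradictions.
\end{proof}

For a high vertex $u$, put $Z(u)=\nb(u)\setminus\bigcup_{uv\in E(F)}W(u,v)$. Lemma \ref{lem:disj} gives
\begin{equation}\label{eq:part}
|Z(u)|+\sum_{uv\in E(F)}\ell(u,v)=R-\xi(u).
\end{equation}

\section{A Mantel-type inequality}

As in the maximum-degree proof of Mantel's theorem, we count from a top vertex $u$. The difficulty is that $u$ may have high neighbours. We show that, for a suitable $u$, their excess is offset by non-neighbours of $u$ that are not top.

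\begin{thm}\label{thm:mantel}
Let $G$ be a $k$-extendable bipartite graph in which every vertex is incident with at most $c$ non-critical edges. Then $x\le D(R-D+c)$.
\end{thm}
\begin{proof}
We may assume $D\ge1$. For a top vertex $w$, let $\mu(w)$ be the maximum of $\ell(w,w')$ over $ww'\in E(F)$, or $0$ if there is no such edge. Among the top vertices of both classes, choose $u$ with $\mu(u)$ minimum. Say $u\in A$.

\medskip\noindent\textbf{Claim.} \emph{$\xi(W(u,v))\le D\,\ell(u,v)$ for every $uv\in E(F)$.}

\medskip
Let $(X,Y)$ be the fixed witness of $uv$ and let $\ell=\ell(u,v)=|Y|-1$. If $\ell\le D$, the claim follows from Lemma \ref{lem:side}. Suppose $\ell>D$. Consider the empty rectangles $(X^*,Y^*)$ of size $r$ with
\[
X^*\supseteq X,\qquad Y^*\subseteq Y-v,\qquad |Y^*|\ge D .
\]
One of them is $(X,Y-v)$. Choose one with $|Y^*|$ minimum. We show that $Y^*$ contains no top vertex.

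Suppose that $v'\in Y^*$ is top. Then $\mu(v')\ge\mu(u)\ge\ell$, so some edge $u'v'$ of $F$ has a witness $(X',Y')$ with $|X'-u'|\ge\ell$. Both $X$ and $X'-u'$ lie in $\nb(v')$, and their sizes sum to at least $(R+1-\ell)+\ell>R$. Hence they meet, and $X^*\cap X'\ne\emptyset$. Also $u'\notin X^*$, because $v'\in Y^*$. Therefore $(X^*\cap X',Y^*\cup Y')$ is an empty rectangle, and its size is at most $r$.

It follows that $(X^*\cup X',Y^*\cap Y')$ has size at least $r+1$. Its only edge is $u'v'$, so by Lemma \ref{lem:rect} its size is exactly $r+1$ and it is a witness of $u'v'$. Lemma \ref{lem:side} gives $|Y^*\cap Y'|\ge\xi(v')+1=D+1$. Now $(X^*\cup X',(Y^*\cap Y')-v')$ contradicts the choice of $(X^*,Y^*)$.

Thus at least $D$ vertices of $Y$ are not top, and $\xi(Y)\le D(\ell+1)-D=D\ell$. This proves the claim.

\medskip
Every high vertex of $B$ lies in $Z(u)$, lies in some $W(u,v)$, or is joined to $u$ by a non-critical edge. By the claim and \eqref{eq:part},
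\[
x\le D|Z(u)|+D\sum_{uv\in E(F)}\ell(u,v)+Dc=D(R-D+c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
Take $c=0$. Since $D=\Delta-k-1$ and $R-D=N-\Delta$,
\[
m\le(k+1)N+(\Delta-k-1)(N-\Delta)=\Delta(N+k+1-\Delta).\qedhere
\]
\end{proof}

\section{The families $\J_t$ and the case of equality}

\begin{pro}\label{pro:J}
Let $0\le t\le\min\{k,r\}$. The family $\J_t$ is nonempty. Each of its members is minimal $k$-extendable and satisfies
\begin{equation}\label{eq:J}
x=t(R-t)+\max\{0,2t-r\}=\frac{R^2-(|2t-r|-1)^2}{4}.
\end{equation}
In particular, $x=\lfloor R^2/4\rfloor$ if and only if $|2t-r|\le2$.
\end{pro}
\begin{proof}
As in \cite{He}, a core is obtained by joining $a_i$ to $b_i,\dots,b_{i+k-t}$, with indices in $\mathbb Z_{N-t}$. Indeed, adding $\{0,1\}$ to a nonempty proper subset of $\mathbb Z_{N-t}$ enlarges it, and doing this $k-t$ times gives Plummer's condition.

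Let $G\in\J_t$ and $j=\max\{0,2t-r\}$. An empty rectangle of $G$ lies either in the core or in $X\cup Y$. In the first case its size is at most $(N-t)-(k-t)=r$, also when $t=k$. In the second case its size is at most $2t-j\le r$. So $G$ is $k$-extendable.

Core vertices have degree $k+1$, so the edges meeting the core are critical. If $j\ge1$ and $e$ is one of the $j$ other edges, then deleting from $X$ the ends of the remaining $j-1$ edges turns $(X,Y)$ into a witness of $e$. Hence $G$ is minimal. Summing the excess over $X$ gives \eqref{eq:J}.
\end{proof}

\begin{pro}\label{pro:eq}
Let $G$ be minimal $k$-extendable with $D\ge1$, $R\le2D+1$ and $x=D(R-D)$. Then $G\in\J_t$ for some $t$.
\end{pro}
\begin{proof}
Now $F$ contains every edge between high vertices. Since $x\ge D$, we have $R-D\ge1$ and $r\ge3$. We use the following observation repeatedly.

\begin{itemize}
\item[(E)] \emph{Let $w$ be top, and suppose $\ell(w,w')\le D$ for all $ww'\in E(F)$. Then every vertex of $Z(w)$ is top. For each $ww'\in E(F)$ we have $\ell(w,w')=D$ and $\xi(W(w,w'))=D^2$, and $w'$ is the unique top vertex of $W(w,w')$.}
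\end{itemize}
Indeed, Lemma \ref{lem:side} and \eqref{eq:part} give
\[
x=\xi(Z(w))+\sum_{w'}\xi(W(w,w'))\le D|Z(w)|+\sum_{w'}\ell(w,w')^2\le D(R-D),
\]
and equality must hold throughout.

We shall find $P\subseteq A$ and $Q\subseteq B$ such that
\begin{itemize}
\item[($*$)] $|P|=|Q|=t\le r/2+1$, $\xi(P)=\xi(Q)=x$, $\nb(y)\subseteq P$ for all $y\in Q$, and the edges between $P$ and $Q$ form a matching of size $\max\{0,2t-r\}$.
\end{itemize}

\noindent\textbf{Case 1: no top vertex is incident with an edge of $F$.}
Let $P$ and $Q$ be the sets of high vertices in $A$ and $B$. Take a top vertex, say $u\in A$. By (E), $Q=\nb(u)$ and every vertex of $Q$ is top. Applying (E) to each $y\in Q$ gives $\nb(y)=P$. So ($*$) holds with $t=R-D$, since $2t\le(R-D)+(D+1)=r$.

\medskip\noindent\textbf{Case 2: some top vertex $w$ is incident with an edge of $F$.}
By \eqref{eq:part}, $\ell(w,w')\le R-D\le D+1$ for all $ww'\in E(F)$. If $\ell(w,w')=D+1$ for some $w'$, then $R=2D+1$, and we put $(u,v)=(w',w)$. Otherwise (E) applies at $w$, and we put $(u,v)=(w,w')$ for some $ww'\in E(F)$. In both cases
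\[
uv\in E(F),\qquad v\text{ is top},\qquad \ell(u,v)=D,\qquad R\in\{2D,2D+1\}.
\]
Say $u\in A$, and let $(X,Y)$ be the fixed witness of $uv$. Then $|Y|=D+1$ and $|X|=R-D+1$. By \eqref{eq:part} at $v$, we have $\nb(v)=X-u$, and $u$ is the only neighbour of $v$ in $F$. So $X$ contains all high vertices of $A$, that is, $\xi(X)=x$.

Suppose first that $R=2D$. By \eqref{eq:part}, (E) applies at every top vertex. At $v$ it shows that $u$ is top. At $u$ it then gives $\xi(Y)=D^2=x$. By Lemma \ref{lem:side}, ($*$) holds for $(P,Q)=(X,Y)$, with $t=D+1$ and $2t-r=1$.

Now suppose that $R=2D+1$. Then $|X|=D+2$ and
\[
\xi(X)=D(D+1)=(D+2)(D-1)+2,
\]
so $X$ contains at least two top vertices. Choose a top vertex $u_2\in X-u$. It has $D+1$ non-neighbours in $B$, so $\nb(u_2)=Y$. Since $\xi(Y)\le D^2<x$, there is a high vertex $v_2\in B\setminus Y$, and $u_2v_2\in E(F)$. There are two possibilities.
\begin{itemize}
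\item[(a)] Some edge $u_2v'$ of $F$ has $\ell(u_2,v')=D+1$. By \eqref{eq:part} it is the only edge of $F$ at $u_2$. So $v'=v_2$ and $W(u_2,v_2)=Y+v_2$.
\item[(b)] (E) applies at $u_2$. Since $v$ is top, $W(u_2,v')-v'=Y-v$ for every edge $u_2v'$ of $F$. By Lemma \ref{lem:disj}, $u_2v_2$ is again the only edge of $F$ at $u_2$.
\end{itemize}
In both cases $Y+v_2$ contains all high vertices of $B$. Thus $\xi(Y)+\xi(v_2)=D^2+D$, which forces $\xi(Y)=D^2$ and $\xi(v_2)=D$. By Lemma \ref{lem:side}, $\nb(y)=X$ for all $y\in Y-v$.

We claim that $\nb(v_2)=X-u_2$. Both sets have size $D+1$, so it suffices to show that $v_2$ has no neighbour in $X-u_2$. In case (b), the set $W(v_2,u_2)$ has size $D+2$ and lies in $\nb(y)=X$ for $y\in Y-v$. So it equals $X$, and the claim follows. In case (a), it has size $D+1$ and lies in $\nb(v)$, so it equals $X-u$. It remains to exclude the edge $uv_2$. This would be an edge of $F$, and \eqref{eq:part} at $v_2$ and at $u$ would give
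\[
\ell(v_2,u)\le(R-D)-D=1,\qquad \ell(u,v_2)\le(R-1)-D=D .
\]
The sum is less than $R$, contrary to \eqref{eq:ell}. This proves the claim. Hence ($*$) holds for $(P,Q)=(X,Y+v_2)$, with $t=D+2$ and $2t-r=2$.

\medskip\noindent\textbf{From ($*$) to the conclusion.}
Count non-adjacent pairs in $A\times B$. Exactly $tR-x$ of them meet $P$, exactly $tR-x$ meet $Q$, and every pair that meets $Q$ also meets $P$. So $P$ is completely joined to $B\setminus Q$, just as $Q$ is to $A\setminus P$.

Since $r\ge3$, we have $t<r$. All vertices outside $P\cup Q$ are low, so $G-P-Q$ is $(k+1-t)$-regular. If $t=k+1$, then $(A\setminus P,B\setminus Q)$ is an empty rectangle of size $2(r-1)>r$, which is impossible. So $t\le k$. Empty rectangles of $G-P-Q$ have size at most $r=(N-t)-(k-t)$. Hence this graph is $(k-t)$-extendable if $t<k$, and it is a perfect matching if $t=k$. Thus $G\in\J_t$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:di}}

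For large orders we need one more lemma. Its two counts adapt those of \cite[Lemmas 2.4 and 3.3]{He}.

\begin{lem}\label{lem:large}
Let $G$ be minimal $k$-extendable with $k\ge2$ and $R\ge2k+2$. If each class contains at least $k+1$ high vertices, then $x<k(R-k)$.
\end{lem}
\begin{proof}
Let $A$ and $B$ contain $p$ and $q$ high vertices. Put $h=p+q$ and $f=|E(F)|$, and let $e(L)$ be the number of edges between low vertices. Suppose that $x\ge k(R-k)$.

We have $e(L)\ge|L|-r=N-h+k$. This follows from Lemma \ref{lem:rect} if $L$ meets both classes, and otherwise $|L|<r$. Since $m=(k+1)|L|-e(L)+f$,
\[
x=(k+1)(N-h)-e(L)+f\le k(R-k)-k(h-2k)+f .
\]
Together with Lou's forest theorem this gives $k(h-2k)\le f\le h-1$, so $(k-1)(h-2k)\le2k-1$. As $h\ge2k+2$, one of the following holds:
\begin{equation}\label{eq:two}
p=q=k+1\ \text{ and }\ f\ge2k;\qquad\text{or}\qquad k=2,\ \{p,q\}=\{3,4\}\ \text{ and }\ f=6 .
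\end{equation}

A high vertex $u\in A$ has $q-d_F(u)$ high non-neighbours in $B$. By Lemma \ref{lem:disj},
\[
\xi(u)\le R-q+d_F(u)-\sum_{uv\in E(F)}|W(u,v)\cap L|.
\]
Let $\lambda_e$ be the number of low vertices in the fixed witness of $e$. Summing this inequality and its counterpart for $B$ over all high vertices gives
\[
2x\le hR-2pq+2f-\sum_{e\in E(F)}\lambda_e .
\]
The witness of $uv$ has $R+2$ vertices and avoids the other $F$-neighbours of $u$ and $v$. Hence $\lambda_{uv}\ge R+2-h+(d_F(u)+d_F(v)-2)$. Since $d(d-1)\ge2(d-1)$ for every integer $d$,
\[
\sum_{uv\in E(F)}(d_F(u)+d_F(v)-2)=\sum_{w\in V(F)}d_F(w)(d_F(w)-1)\ge4f-2h .
\]
Therefore $2k(R-k)\le hR-2pq-f(R-h)-(4f-2h)$, which rearranges to
\[
(f-h+2k)(R-h)+4f-2h\le(p-k)^2+(q-k)^2 .
\]
In the first case of \eqref{eq:two} we have $R\ge h$, so the left side is at least $4k-4\ge4$, while the right side is $2$. In the second case $R\ge6$, so the left side is at least $-3+10=7$, while the right side is $5$. Both are contradictions.
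\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In terms of $x$, the two claimed maxima are $\lfloor R^2/4\rfloor$ and $k(R-k)$. Let $G$ be minimal $k$-extendable. Theorem \ref{thm:mantel} gives
\begin{equation}\label{eq:quad}
x\le D(R-D)\le\lfloor R^2/4\rfloor .
\end{equation}

\emph{Suppose that $R\le2k+1$.} By Proposition \ref{pro:J}, the value $\lfloor R^2/4\rfloor$ is attained by all members of $\J_t$ with $0\le t\le k$ and $|2t-r|\le2$. Such $t$ exist, and they satisfy $t\le r$.

Conversely, let $x=\lfloor R^2/4\rfloor$. If $R\le1$, then $G$ is $(k+1)$-regular, so $G\in\J_0$. If $R\ge2$, then \eqref{eq:quad} gives $D\in\{\lfloor R/2\rfloor,\lceil R/2\rceil\}$, and Proposition \ref{pro:eq} gives $G\in\J_t$ for some $t$. In both cases $|2t-r|\le2$ by Proposition \ref{pro:J}.

This proves the theorem for $n\le6k$, that is, for $R\le2k-1$. For $R\in\{2k,2k+1\}$ we have $\lfloor R^2/4\rfloor=k(R-k)$, and the only admissible value is $t=k$. So the theorem holds there too.

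\emph{Suppose that $R\ge2k+2$.} The case $k=1$ is known, so let $k\ge2$. The graph $G_{k,n}$ has $x=k(R-k)$. Assume that $G$ has $x\ge k(R-k)$. If $D<R-k$, then each class contains at least $x/D>k$ high vertices, contrary to Lemma \ref{lem:large}. So $D\ge R-k>R/2$, and hence $D(R-D)\le k(R-k)$. By \eqref{eq:quad},
\[
x=D(R-D)=k(R-k).
\]
Proposition \ref{pro:eq} gives $G\in\J_t$ with $t\le k<R/2$. By \eqref{eq:J}, $t(R-t)=k(R-k)$, so $t=k$ and $G\cong G_{k,n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:di}]
Given a digraph $H$ of order $N\ge k+1$, form a bipartite graph $G$ with two vertices $v^+,v^-$ and an edge $v^+v^-$ for every vertex $v$, and an edge $u^+v^-$ for every arc $uv$. Empty rectangles of $G$ correspond to pairs of disjoint nonempty sets $X,Y\subseteq V(H)$ with no arc from $X$ to $Y$. By Lemma \ref{lem:rect}, $H$ is strongly $k$-connected if and only if $G$ is $k$-extendable.

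If $H$ is minimally strongly $k$-connected, then only the edges $v^+v^-$ can be non-critical. By Theorem \ref{thm:mantel} with $c=1$, the number of arcs is
\[
kN+x\le kN+D(r-D)\le kN+\lfloor r^2/4\rfloor=\lfloor(N+k)^2/4\rfloor .
\]

For sharpness, let $t=\lfloor r/2\rfloor\le k$. Take the digraph on $\mathbb Z_{N-t}$ with arcs $i\to i+j$ for $1\le j\le k-t$. Add $t$ independent vertices joined to all of $\mathbb Z_{N-t}$ in both directions. The associated bipartite graph has a spanning subgraph in $\J_t$, so the digraph is strongly $k$-connected. Every arc has a tail of outdegree $k$ or a head of indegree $k$, so the digraph is minimal. It has $(k+t)(N-t)=\lfloor(N+k)^2/4\rfloor$ arcs.
\end{proof}

\section{Proof of Theorem \ref{thm:ce}}

\subsection*{Three operations}
Let $S\subseteq A$ and $T\subseteq B$ with $|S|=k+1$ and $|T|=k-1$. To \emph{attach a block} to $(S,T)$ is to do the following.
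\begin{itemize}
\item Add a set $U$ of $k$ vertices to $A$ and a set $Z$ of $k+1$ vertices to $B$, with all edges between them.
\item Add a perfect matching between $Z$ and $S$.
\item Join each vertex of $U$ to exactly one vertex of $T$, using every vertex of $T$.
\end{itemize}
One vertex of $T$, the \emph{doubled} vertex, receives two edges.

\begin{lem}\label{lem:ops}
Let $k\ge2$. Each of the following operations produces a $k$-extendable bipartite graph from $k$-extendable bipartite graphs.
\begin{enumerate}
\item[(i)] Add two adjacent vertices $a,b$, and join each to at least $k$ old vertices of the appropriate class.
\item[(ii)] Let $b\in B$ have degree $k+1$, let $S=\Gamma(b)$, and let $T\subseteq B-b$ have size $k-1$. Delete $b$ and any set of edges between $S$ and $T$, and attach a block to $(S,T)$. Here we assume that the resulting graph has minimum degree at least $k+1$.
\item[(iii)] Take disjoint graphs $G_1,G_2$ with matchings $\{a_ib_i\}_{i=1}^k$ and $\{a_i^*b_i^*\}_{i=1}^k$ respectively, where $a_i,a_i^*\in A$. Replace these edges by $a_ib_i^*$ and $a_i^*b_i$ for $1\le i\le k$.
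\end{enumerate}
\end{lem}
\begin{proof}
Let $(X,Y)$ be an empty rectangle of the new graph. In (i) and (ii), $N$ and $r$ refer to the old graph.

(i) We need $|X|+|Y|\le r+1$. The rectangle contains at most one new vertex. If its old vertices meet both classes, there are at most $r$ of them. Otherwise, say, $X=\{a\}$, and $|Y|\le N-k=r$.

(ii) We need $|X|+|Y|\le r+k$. Suppose that $X\subseteq S$. One vertex of $X$ has at least $k+1$ neighbours, and each other vertex of $X$ contributes a further neighbour in $Z$. So $|\Gamma(X)|\ge|X|+k$, which gives the bound. The same argument, with $U$ in place of $Z$, applies if $Y\subseteq T$. Assume now that $X\not\subseteq S$ and $Y\not\subseteq T$.

If $Y$ meets $Z$, then $X\cap U=\emptyset$, and $(X\setminus S,(Y\setminus Z)+b)$ is an empty rectangle of the old graph. Also $|X\cap S|+|Y\cap Z|\le k+1$. Hence $|X|+|Y|\le(r-1)+(k+1)$.

If $Y\cap Z=\emptyset$, we use $|X\cap U|+|Y\cap T|\le k$, and it suffices to show $|X\setminus U|+|Y\setminus T|\le r$. If $X\not\subseteq U$, these two sets form an empty rectangle of the old graph. If $X\subseteq U$, then $|Y\setminus T|\le N-1-(k-1)=r$.

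(iii) For $s=1,2$, let $G_s$ have classes of size $N_s$, let $I_s=(X\cup Y)\cap V(G_s)$, and let $j_s$ be the number of deleted edges with both ends in $I_s$. We need $|I_1|+|I_2|\le N_1+N_2-k$. If $a_i,b_i\in I_1$, then $a_i^*,b_i^*\notin I_2$, and symmetrically. So $j_1+j_2\le k$, and $|I_s|\le N_s-j_{3-s}$ if $I_s$ lies in one class. If $I_s$ meets both classes, then $|I_s|\le N_s-k+j_s$ by Lemma \ref{lem:rect}.

These estimates give the bound if $I_1$ or $I_2$ meets both classes. Otherwise $X\cup Y$ lies in the union of one class of $G_1$ and the opposite class of $G_2$. This union spans a matching of size $k$, so the bound holds again.
\end{proof}

\subsection*{The construction}
Let $k\ge6$. Choose partitions $\mathbb Z_k=I_1\cup I_2\cup I_3=J_1\cup J_2\cup J_3$ with
\[
1\le|I_j|\le k/2,\qquad |J_j|=k-2|I_j| .
\]
Start with \emph{hubs} $c_i,s_i$ $(i\in\mathbb Z_k)$ and $w_1,\dots,w_7$ in $A$, and hubs $c_i',s_i',w_j'$ in $B$. The \emph{mirror image} of an object is obtained by interchanging primed and unprimed vertices, and the classes $A$ and $B$. For $i\in I_j$ put
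\[
S_i=\{c_l:l\in\mathbb Z_k\}\cup\{s_i\},\qquad T_i=\{s_l':l\ne i,i+1\}\cup\{w_j'\}.
\]
The graph $G^*$ is obtained by adding the following, together with all mirror images.
\begin{enumerate}
\item The edges $w_jw_j'$ for $1\le j\le7$.
\item The edges $w_j's_l$ for $j\le3$ and $l\in J_j$; the edges $w_4's_l$, $w_5's_l$, $w_6'c_l$ and $w_7'c_l$ for all $l$.
\item For each $j\le3$ and $i\in I_j$, a block $(U_i,Z_i)$ attached to $(S_i,T_i)$ with doubled vertex $w_j'$.
\end{enumerate}

\emph{Degrees.} Vertices of $Z_i$ have degree $k+1$. So does each $w_j'$; for $j\le3$ its degree is $1+2|I_j|+|J_j|$. Vertices of $U_i$ have degree $k+2$. Each $c_l$ has degree $k+2$, and each $s_l$ has degree $1+(k-2)+3=k+2$. Hence
\[
N=2k+7+k(2k+1)=2k^2+3k+7,\qquad |L|=2\bigl(k(k+1)+7\bigr)=N-(k-7).
\]

\emph{Extendability.} Let $G_0$ have the vertices $c_i,s_i,c_i',s_i'$ and further vertices $b_i\in B$, $b_i'\in A$ for $i\in\mathbb Z_k$. Join $b_i$ to $S_i$, join $S_i$ to every vertex $s_l'$ of $T_i$, and add the mirror images. In particular, all edges $c_is_l'$ and $c_i's_l$ are present.

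Let $(X,Y)$ be an empty rectangle of $G_0$, and let $V_1=\{c_i,s_i,b_i:i\in\mathbb Z_k\}$. If $Y$ contains some $b_i$, then $X\cup Y$ contains no $c_l$, and at most one of $s_l,b_l$ for each $l$. Otherwise $Y$ contains some $c_i'$ or $s_i'$, so $X$ contains no $s_l$ or no $c_l$. In both cases $X\cup Y$ has at most $k$ vertices in $V_1$. By symmetry it has at most $k$ vertices in the mirror image of $V_1$. The classes of $G_0$ have size $3k$, so $G_0$ is $k$-extendable.

Next add the pairs $w_j,w_j'$ one at a time. Give them the edges in items 1 and 2, together with the edges from $w_j'$ to $S_i$ for $j\le3$ and $i\in I_j$, and their mirror images. Lemma \ref{lem:ops}(i) applies at each step. Now each of the $2k$ pairs $(S_i,T_i)$, $(S_i',T_i')$ is completely joined.

Finally, process these $2k$ pairs one at a time with Lemma \ref{lem:ops}(ii), replacing $b_i$ or $b_i'$ by the corresponding block. When processing a pair, delete those edges between its two sets that neither belong to $G^*$ nor join the two sets of an unprocessed pair. The minimum degree stays at least $k+1$:
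\begin{itemize}
\item block vertices and the remaining vertices $b_i,b_i'$ have degree at least $k+1$;
\item a hub in the $T$-set of an unprocessed pair is adjacent to all $k+1$ vertices of its $S$-set;
\item any other hub has at least its degree in $G^*$, since each missing edge to a block is compensated by an edge to the corresponding $b_i$ or $b_i'$.
\end{itemize}
The process ends with $G^*$, so $G^*$ is $k$-extendable.

\emph{Minimality.} Up to mirror images, the only edges without an end of degree $k+1$ are the edges $e=us_l'$ with $u\in U_i$. Let $u_1,u_2\in U_i$ be the two neighbours of the doubled vertex $w_j'$. In $G^*-e$, the set $\{u,u_1,u_2\}$ has neighbourhood $Z_i+w_j'$, of size $k+2$. This violates Plummer's condition, so $e$ is critical. This proves the case $g=1$.

\emph{General $g$.} Take $g$ copies of $G^*$ and link consecutive copies by Lemma \ref{lem:ops}(iii). Use the matching between $\{c_l:l\in\mathbb Z_k\}$ and $Z_1$ in one copy, and the matching between $\{c_l:l\in\mathbb Z_k\}$ and $Z_0$ in the next. All degrees are unchanged, and every new edge has an end of degree $k+1$. The neighbourhoods of the vertices in the sets $U_i$ and their mirror images are also unchanged. So the resulting graph is minimal and has the stated parameters.

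\emph{Failure of \eqref{eq:conj}.} If all degrees lie in $\{k+1,k+2\}$, then $2m=(k+2)n-|L|$, and the two inequalities in \eqref{eq:conj} are equivalent. For $G^*$ we have $|L|=n/2+7-k\le n/2+1$, so both fail. \qed

\begin{thebibliography}{99}
\bibitem{Cai} M.-C. Cai, Minimally $k$-connected graphs of low order and maximal size, \emph{Discrete Math.} 41 (1982), 229--234.
\bibitem{FKC} P. A. Fabres, N. Kothari and M. H. de Carvalho, Minimal braces, \emph{J. Graph Theory} 96 (2021), 490--509.
\bibitem{He} X. He, The maximum number of edges in minimal $k$-extendable bipartite graphs, arXiv:2611.29504 (2026).
\bibitem{Lou} D. Lou, On the structure of minimally $n$-extendable bipartite graphs, \emph{Discrete Math.} 202 (1999), 173--181.
\bibitem{LP} L. Lov\'asz and M. D. Plummer, On minimal elementary bipartite graphs, \emph{J. Combin. Theory Ser. B} 23 (1977), 127--138.
\bibitem{M85} W. Mader, Minimal $n$-fach zusammenh\"angende Digraphen, \emph{J. Combin. Theory Ser. B} 38 (1985), 102--117.
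\bibitem{M02} W. Mader, On vertices of outdegree $n$ in minimally $n$-connected digraphs, \emph{J. Graph Theory} 39 (2002), 129--144.
\bibitem{MDK} A. K. Mallik, A. A. Diwan and N. Kothari, Extremal minimal bipartite matching covered graphs, \emph{J. Combin.} 17 (2026), 559--606; arXiv:2404.06445.
\bibitem{Pl} M. D. Plummer, Matching extension in bipartite graphs, \emph{Congr. Numer.} 54 (1986), 245--258.
\bibitem{YGLZ} J. Yu, G. Gutin, H.-J. Lai and X. Zhang, Sharp bounds and extremal structure of minimally strongly $k$-connected digraphs, arXiv:2610.14979 (2026).
\bibitem{ZFZ} Y. Zhang, X. Feng and J. Zhou, 3-lines and cubic vertices in minimal braces, arXiv:2610.06933 (2026), revised version.
\end{thebibliography}
\end{document}
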